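\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Siegel Modular Forms with Nonnegative Coefficients\\
and Unimodular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
The known asymptotic upper bounds for the minimum norm of an even unimodular
lattice of rank $n$ are close to $n/12$, and rest on the nonnegativity of the
coefficients of its theta series. Siegel theta series of degree $g$ give a
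hierarchy of such bounds, which is exact for $g=n+1$. We prove that this
hierarchy stays above $(1/(4\pi)-o(1))n$ in every degree $g\le n^\alpha$, where
$\alpha>0$ is an absolute constant. Thus these degrees cannot improve
the classical bound by as much as five percent.

The proof constructs Siegel modular forms that have the Fourier coefficients of an
average lattice with all its dense sublattices deleted. The same forms show that
the Cohn--Elkies bounds of order $g$ for arbitrary lattice packings stay above
the Torquato--Stillinger density $2^{-0.7786\ldots n+o(n)}$, and that nonnegative
Siegel modular forms need not be mixtures of theta series.
\end{abstract}

\noindent\textbf{Math. Sc. Cl. (2020):} 11H06, 11H31, 11F46, 11F30

\section{Introduction}

The {\bf norm} $\mu(L)$ of a lattice $L$ is the least value of $(x,x)$ on its
nonzero vectors. Let $M(n)$ be the largest norm of a unimodular lattice of rank
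$n$. For $n\ne23$ one knows that
\begin{equation}\label{eq:classical}
\Bigl(\frac1{2\pi e}-o(1)\Bigr)n\le M(n)\le
2\Bigl\lfloor\frac n{24}\Bigr\rfloor+2 .
\end{equation}
The lower bound is due to Conway and Thompson \cite{MH}. The upper bound is due
to Siegel \cite{Siegel,MOS} for even lattices and to Rains and Sloane \cite{RS} for
odd ones. The two slopes are $0.05854\ldots$ and $0.08333\ldots$.
Rains \cite{Rains} lowered the second to $0.08332\ldots$ and asked how one could
go further.

In individual dimensions one does better by counting several vectors at a time.
Bachoc, Nebe, and Venkov \cite{BNV} settled the ranks $34$ and $35$ in this way.
Shi, Yang, and Sol\'e \cite{SYS} recently excluded norm $6$ in ranks $59$ and
$61$, in the second case by sorting vectors according to their inner products with three
reference vectors. They ask for nonexistence proofs in higher ranks. Counts of
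this kind, summed over the reference vectors, are Fourier coefficients of Siegel
theta series. It is natural to hope that Siegel modular forms of large degree will
close the gap in \eqref{eq:classical}.

The aim of this paper is to show that, as far as modularity and nonnegativity
are concerned, they do not. Let $8\mid n$. For a Siegel modular form $F$ of degree
$g$ and an even lattice $S$ of rank at most $g$, write $a_F(S)$ and $a_F^*(S)$ for
the ordinary and the primitive Fourier coefficient. For the theta series of
$L$ these count all embeddings and the primitive embeddings of $S$ in $L$.
Let $N(S)$ be the mean number of primitive embeddings of $S$ in an even unimodular
lattice of rank $n$, with the weights of the mass formula.

Define the {\bf bound of degree $g$}, written $\mu_g(n)$, as the largest $\mu$
for which there is a form $F$ of degree $g$ and weight $n/2$ with
\[
a_F(0)=1,\qquad a_F^*(S)\ge0\ \text{ for all }S,\qquad
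a_F(S)=0\ \text{ if }S\ne0\text{ and }\mu(S)<\mu .
\]
Every even unimodular lattice of rank $n$ has norm at most $\mu_g(n)$, and
$\mu_g(n)$ is nonincreasing in $g$. Siegel's argument bounds $\mu_1(n)$.
At the other end, $\mu_{n+1}(n)$ is exactly the largest norm of such a lattice.
Indeed, in degree $n+1$ every form is a linear combination of theta series
\cite[Ch.~IV]{Freitag}, and $a_F(L)\ne0$ for each lattice $L$ that occurs.

Given $\delta>0$, call an even lattice $S$ {\bf admissible} if
\[
\det W\ge(\delta n)^{\rk W}\qquad\text{for every sublattice }W\subseteq S,
\]
and {\bf forbidden} otherwise. A nonzero admissible lattice has norm at least
$\delta n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ with the following property. For every
$0<\delta<1/(4\pi)$ there is $\gamma>0$ such that, for all sufficiently large
$n\equiv0\pmod 8$ and all $g\le n^\alpha$, some Siegel modular form $F$ of degree
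$g$, weight $n/2$ and level one has real coefficients, has constant term $1$, and
satisfies
\[
a_F^*(S)=0\quad(S\text{ forbidden}),\qquad
\Bigl|\frac{a_F^*(S)}{N(S)}-1\Bigr|\le e^{-\gamma n}\quad(S\text{ admissible})
\]
for all even lattices $S$ of rank at most $g$. Consequently, uniformly for
$g\le n^\alpha$,
\begin{equation}\label{eq:window}
\Bigl(\frac1{4\pi}-o(1)\Bigr)n\le\mu_g(n)\le\frac n{12}+2 .
\end{equation}
\end{theorem}

Here $1/(4\pi)=0.07957\ldots$, and the ratio of the two slopes in
\eqref{eq:window} is $3/\pi=0.954\ldots$. The theorem is not confined to
unimodular lattices. We deduce that the analogue for lattice packings of the
higher-order linear programs for linear codes \cite{CJJ,LL} cannot give a density
bound below $(e/8)^{n/2+o(n)}$. This is exponentially larger than Minkowski's
$2^{-n}$. We also exhibit a true statement about sublattices of rank at most $14$
that nonnegativity cannot prove in any degree $g\le n^\alpha$.

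The closest earlier limitations known to us concern degree one. Torquato and
Stillinger \cite{TS} reached the same exponent $(e/8)^{n/2}$ with pair
correlation functions, and Cohn and Triantafillou \cite{CT} used elliptic modular
forms with nonnegative coefficients to bound the Cohn--Elkies program \cite{CE}
from below. Degree $g\ge2$ brings a new difficulty: infinitely many coefficients
must vanish, and they are linearly dependent. We handle this with a Poincar\'e
series weighted by a M\"obius function on dense sublattices. Its off-diagonal terms are
exponentially small because, for $4\pi\delta<1$, the relevant sublattices
of a symplectic lattice are mutually orthogonal.

Three ideas are borrowed. Dense sublattices come from the canonical filtration of
Stuhler and Grayson \cite{Grayson}. The approximate orthogonality of Poincar\'e series of large
weight was proved for fixed indices by Kowalski, Saha, and Tsimerman \cite{KST}.
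The passage from one degree to the next uses a formula of B\"ocherer and Raghavan
\cite{BR}.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:construction}
constructs cusp forms with prescribed coefficients. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:consequences} gives the
applications. The last section says what is left open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<\delta<1/(4\pi)$ is fixed, $8\mid n$, and
\[
k=\frac n2,\qquad c=4\pi\delta<1,\qquad
\eta=\tfrac14\min\{1,\;c-1-\log c\}>0 .
\]
The letter $A$ denotes a positive number at most $Cg^C$, with $C$ an absolute
constant, and $K$ denotes a number of the form $k^A$. Both may change from one
occurrence to the next. We assume that $n$ is large in terms of $\delta$ and that
$g\le n^\alpha$, where $\alpha$ is so small that each of the finitely many numbers $A$
below is at most $\sqrt k$. In particular $K=e^{o(k)}$.

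\subsection{Lattices and Dense Sublattices}

All lattices are positive definite, and $\det$ is the Gram determinant, with
$\det0=1$. We write $W\preceq S$ if $W$ is a primitive sublattice of $S$, possibly
$0$ or $S$. The quotient $S/W$ carries the metric given by orthogonal projection, so
$\det S=\det W\cdot\det(S/W)$. We write $W\vee U$ for the smallest primitive
sublattice containing $W$ and $U$. For an even lattice $S$ put
\[
D(S)=\frac{\det S}{(\delta n)^{\rk S}} .
\]
We use the same notation for quotients.

\begin{lemma}\label{lem:count}
Let $X\ge2$, and let $\Lambda$ be a lattice of rank at most $2g$ and norm at least
$1/X$. A sublattice of rank $j\ge1$ and determinant at most $X$ contains $j$ independent
vectors of norm at most $X^A$, and its dual has norm at least $X^{-A}$. There are at
most $X^A$ primitive sublattices of determinant at most $X$.
\end{lemma}

\begin{proof}
By Minkowski's second theorem, the sublattice contains $j$ independent vectors whose norms
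have product at most $j^jX$. Each norm is then at most $j^jX^j\le X^A$. A nonzero
dual vector has a nonzero integral inner product with one of them, which gives the
second assertion. These vectors determine the sublattice if it is primitive. By a
packing argument, $\Lambda$ has at most $(1+2\sqrt{RX})^{2g}$ vectors of norm at most
$R$. This gives the last assertion.
\end{proof}

In particular, an even lattice $S$ of rank at most $g$ satisfies
\begin{equation}\label{eq:count}
\#\{W\preceq S:D(W)\le y\}\le K(1+y)^A\qquad(y>0).
\end{equation}
Summing over the ranges $2^iy<D(W)\le2^{i+1}y$, we get
\begin{equation}\label{eq:tail}
\sum_{W\preceq S,\ D(W)>y}D(W)^{-(k-\rk W-1)/2}\le K\,y^{-k/2}(1+y)^A .
\end{equation}

For $x>0$, a nonzero lattice $U$ is {\bf $x$-dense} if
$\det(U/W)<x^{\rk(U/W)}$ for every $W\preceq U$ with $W\ne U$. An even lattice is
{\bf dense} if it is $\delta n$-dense.

\begin{lemma}\label{lem:dense}
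Let $S$ be a lattice and let $U\preceq S$ be $x$-dense.
\begin{enumerate}
\item If $W\preceq S$, $W\ne S$ and $W\vee U=S$, then $\det(S/W)<x^{\rk(S/W)}$.
\item If $U'\preceq S$ is also $x$-dense, then $U\vee U'$ is $x$-dense.
\end{enumerate}
Moreover, an even lattice is forbidden if and only if it has a dense primitive
sublattice.
\end{lemma}

\begin{proof}
In (1), the image of $U$ has finite index in $S/W$. It is an orthogonal projection
of $U/(U\cap W)$ and has the same rank. Projections do not increase determinants.

In (2) we may assume $S=U\vee U'$. Given $W\ne S$, put $V=W\vee U$. Then
$\det(S/W)=\det(V/W)\det(S/V)$, and (1) applies to each nonzero factor.

A dense lattice has $D<1$, so a lattice containing it is forbidden. Conversely, in
a forbidden lattice take a primitive sublattice $U$ of least rank with $D(U)<1$.
Then $D(U/W)=D(U)/D(W)<1$ for every proper $W\preceq U$.
\end{proof}

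We shall use the following cancellation twice.

\begin{lemma}\label{lem:cancel}
Let $h$ be an absolutely summable function on the primitive sublattices of $S$, and
let $U\preceq S$, $U\ne S$. Suppose that $\sum_{W\preceq V}h(W)=\kappa$ for all $V\ne S$
with $U\preceq V\preceq S$. Then
\[
\sum_{W\vee U=S}h(W)=\sum_{W\preceq S}h(W)-\kappa .
\]
\end{lemma}

\begin{proof}
Put $\sigma(V)=\sum_{W\vee U=V}h(W)$. For $U\preceq V\preceq S$ we have
$\sum_{W\preceq V}h(W)=\sum_{U\preceq V'\preceq V}\sigma(V')$. Hence
$\sigma(U)=\kappa$, and induction on the rank gives $\sigma(V)=0$ for $V\ne U,S$.
Now take $V=S$.
\end{proof}

\subsection{Siegel Modular Forms and Primitive Coefficients}

See \cite{Freitag,Klingen} for the standard facts used here. A Siegel modular form of
degree $r\le g$ and weight $k$ for $\Gamma_r=\mathrm{Sp}_{2r}(\Z)$ has an expansion
\[
F(Z)=\sum_Ta_F(T)e^{\pi i\tr(TZ)},\qquad Z=X+iY,
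\]
over the even positive semidefinite matrices $T$. The coefficient depends only on
the even lattice $S=\Z^r/\ker T$, and we write it as $a_F(S)$. The {\bf primitive
coefficients} are defined by
\begin{equation}\label{eq:primitive}
a_F(S)=\sum_{S'}a_F^*(S'),
\end{equation}
where $S'$ runs over the even lattices containing $S$ with finite index.
Overlattices of forbidden lattices are forbidden. Thus, in any given rank, $a_F$ vanishes on all
forbidden lattices if and only if $a_F^*$ does.

For $T>0$ of size $r$, put
\[
t=\frac{2\pi}kT,\qquad \omega(T)=(e^r\det t)^{k/2},\qquad\text{so that}\quad
\det t=c^rD(T).
\]
We write $|F|(Z)=\det(Y)^{k/2}|F(Z)|$. A direct computation gives
\begin{equation}\label{eq:psi}
\omega(T)\det(Y)^{k/2}\bigl|e^{\pi i\tr(TZ)}\bigr|=e^{-k\psi/2},\qquad
\psi=\sum_{i=1}^r(\lambda_i-1-\log\lambda_i)\ge0,
\end{equation}
where the $\lambda_i$ are the eigenvalues of $tY$. Integration over $X$ at
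$Y=t^{-1}$ shows that every holomorphic function $F$ invariant under integral
translations satisfies
\begin{equation}\label{eq:hecke}
|a_F(T)|\le\omega(T)\sup_X|F|(X+it^{-1}).
\end{equation}

\begin{lemma}\label{lem:primitive}
Let $S'$ run over the lattices in \eqref{eq:primitive}, and let $C\ge0$. If
$|a_F^*(S')|\le C\omega(S')$ for all $S'$, then $|a_F(S)|\le2C\omega(S)$. If
$|a_F(S')|\le C\omega(S')$ for all $S'$, then
$|a_F^*(S)-a_F(S)|\le e^{-k/4}C\omega(S)$.
\end{lemma}

\begin{proof}
There are at most $j^A$ overlattices of index $j$, and they have
$\omega(S')=j^{-k}\omega(S)$. The inverse of \eqref{eq:primitive} has as coefficients
the M\"obius numbers of the groups $S'/S$, which are at most $j^A$ in absolute value.
Finally, $\sum_{j\ge2}j^{A-k}\le e^{-k/4}$.
\end{proof}

By Siegel's theorem, $N(S)$ is the primitive coefficient of the Siegel Eisenstein
series $E$. We only need its order of magnitude. Put $\beta=(\pi e\delta)^{k/2}$.

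\begin{proposition}\label{prop:eisenstein}
For every even lattice $S$ of rank $r\le g$,
\[
K^{-1}\le\frac{N(S)}{\beta^r\,\omega(S)\,D(S)^{(k-r-1)/2}}\le K .
\]
\end{proposition}

\begin{proof}
Siegel's formula for primitive representations \cite{Kitaoka} reads
\[
N(S)=2^r(\det S)^{k-(r+1)/2}\prod_{j=0}^{r-1}\frac{\pi^{(n-j)/2}}{\Gamma((n-j)/2)}
\prod_p d_p .
\]
By Hensel's lemma, $p^{nr-r(r+1)/2}d_p$ is the number of linearly independent
$r$-tuples in $L/pL$ on which the functions $(x_i,x_i)/2$ and $(x_i,x_j)$ take the
values prescribed by $S$. Here $L$ is any even unimodular lattice of rank $n$.
A nonzero linear combination of these functions modulo $p$ has a polar form of rank at least
$n$, so its normalized Gauss sum is at most $p^{-k}$. There are at most
$p^{r+n(r-1)}$ dependent tuples. Hence $d_p=1+O(p^{A-k})$ and
$\prod_pd_p=1+o(1)$. By Stirling's formula, $N(S)$ is within a factor $K$ of
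$(2\pi e\delta)^{rk}D(S)^{k-(r+1)/2}$. It remains to divide by
$\omega(S)=(4\pi e\delta)^{rk/2}D(S)^{k/2}$.
\end{proof}

For a cusp form $f$ of degree $j\le r$, let $[f]_r$ be its Klingen Eisenstein
series of degree $r$, normalized so that $r-j$ applications of Siegel's operator
$\Phi$ give $f$.

\begin{theorem}[B\"ocherer--Raghavan \cite{BR}]\label{thm:BR}
Let $k>2r+1$ and let $f$ be a cusp form of weight $k$ and degree $j$, where $1\le j\le r$.
For every even lattice $S$ of rank at most $r$,
\[
\frac{a^*_{[f]_r}(S)}{N(S)}=\sum_{W\preceq S,\ \rk W=j}\frac{a_f^*(W)}{N(W)} .
\]
\end{theorem}

The case $\rk S<r$ follows from the case $\rk S=r$ by applying $\Phi$.

\subsection{The Symplectic Lattice}

Give $\Lambda=\Z^r\times\Z^r$ the alternating form
$\langle(p,q),(p',q')\rangle=p\cdot q'-q\cdot p'$. A point $Z=X+iY$ of the Siegel upper
half-space defines the metric
\[
Q_Z(p,q)=Y^{-1}[p-Xq]+Y[q],
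\]
where $Y[q]=q^{\mathsf T}Yq$. This metric and the alternating form are, up to sign, the
real and imaginary parts of a Hermitian form. Therefore
$\langle x,y\rangle^2\le Q_Z(x)Q_Z(y)$. Also $Q_{\sigma Z}(\sigma x)=Q_Z(x)$ for
$\sigma\in\Gamma_r$. We regard Fourier indices $T$ as quadratic forms on the Lagrangian
$L_0=\Z^r\times0$. As $Q_Z$ restricts to $Y^{-1}$ on $L_0$, the $\lambda_i$ in
\eqref{eq:psi} are the eigenvalues of $t$ relative to $Q_Z$.

\begin{lemma}\label{lem:orthogonal}
Any two $1$-dense primitive sublattices of $(\Lambda,Q_Z)$ are orthogonal for the
alternating form.
\end{lemma}

\begin{proof}
Their join $V$ is $1$-dense by Lemma~\ref{lem:dense}. Let $V_0$ be the radical of the
alternating form on $V$. On $V/V_0$ this form is integral and nondegenerate, and it has
operator norm at most $1$ for the quotient metric. Comparing determinants gives
$\det(V/V_0)\ge1$. Hence $V_0=V$.
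\end{proof}

Let $U\preceq\Lambda$ be isotropic. To a real symmetric tensor $B=\sum b_i\,u_i\otimes u_i$,
with $u_i\in U$, attach the symplectic map
$\nu_B(x)=x+\sum b_i\langle u_i,x\rangle u_i$. If $G$ is a modular form, then
$G|_k\nu_B$ is periodic in $B$. Its Fourier expansion at $B=0$ reads
\[
G=\sum_SG_{U,S},
\]
where $S$ runs over the even positive semidefinite forms on $U$. For $U\subseteq L_0$,
the maps $\nu_B$ are translations, and we get the Fourier--Jacobi terms
\begin{equation}\label{eq:FJ}
G_{U,S}(Z)=\sum_{T|_U=S}a_G(T)e^{\pi i\tr(TZ)} .
\end{equation}
Every $U$ can be moved into $L_0$ by $\Gamma_r$. For $\sigma\in\Gamma_r$, and for
isotropic $U'\preceq\Lambda$ containing $U$, the definition gives
\begin{equation}\label{eq:equivariance}
G_{\sigma U,\sigma S}|_k\sigma=G_{U,S},\qquad
G_{U,S}=\sum_{S'|_U=S}G_{U',S'} .
\end{equation}

\section{Construction of Cusp Forms with Prescribed Coefficients}
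\label{sec:construction}

In this section the degree is $r\le g$, and we fix one exponent $A_0$ of the type
$A$. Consider the modular forms $G$ of degree $r$ and weight $k$ such that
\begin{equation}\label{eq:hyp}
\begin{gathered}
a_G(S)=0\quad\text{for all forbidden $S$ of rank less than $r$},\\
\|G\|:=\sup_{\substack{S\text{ forbidden}\\ \rk S=r}}
\frac{|a_G(S)|}{\omega(S)(1+D(S))^{A_0}}<\infty .
\end{gathered}
\end{equation}
We seek a small cusp form that agrees with $G$ on all forbidden lattices.

\subsection{A M\"obius Function}

Define a function $m$ on even lattices by induction on the rank. Put $m(S)=0$ if $S$ is not
dense, and
\[
m(S)=1-\sum_{W\preceq S,\ W\ne S}m(W)\qquad\text{if $S$ is dense}.
\]
By \eqref{eq:count}, a lattice of rank at most $g$ has at most $K$ dense primitive
sublattices. The recursion has depth at most $g$. After enlarging $K$ we therefore have
\begin{equation}\label{eq:msize}
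\sum_{W\preceq S}|m(W)|\le K\qquad(\rk S\le g).
\end{equation}
By Lemma~\ref{lem:dense}, a forbidden lattice has a dense primitive sublattice
containing all the others, and an admissible lattice has none. Hence
\begin{equation}\label{eq:mobius}
\sum_{W\preceq S}m(W)=
\begin{cases}1,&S\text{ forbidden},\\0,&S\text{ admissible}.\end{cases}
\end{equation}

\subsection{A Poincar\'e Series}

For $G$ as in \eqref{eq:hyp}, define
\begin{equation}\label{eq:poincare}
\mathcal PG=\sum_U\sum_Sm(S)\,G_{U,S}.
\end{equation}
Here $U$ runs over the nonzero primitive isotropic sublattices of $\Lambda$, and $S$ runs
over the even positive definite forms that make $U$ a dense lattice.

\begin{proposition}\label{prop:pointwise}
For every $Z$,
\[
\sum_{U,S}|m(S)|\,|G_{U,S}|(Z)\le K\|G\| .
\]
The terms for which $(U,Q_Z)$ is not $1$-dense contribute at most
$Ke^{-\eta k}\|G\|$.
\end{proposition}

\begin{proof}
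Fix $Z$ and write $Q=Q_Z$.

\paragraph{Choice of a Lagrangian.}
For each $U$ there is a Lagrangian $L_U\supseteq U$ with
\begin{equation}\label{eq:reduced}
\det(L_U/U,Q)\le(2g)^g .
\end{equation}
This is clear if $\rk U=r$. Otherwise, use $\Gamma_r$ to move $U$ to the span of the first
$u$ basis vectors of $L_0$, and let $Z_2=X_2+iY_2$ be the lower right block of size $r-u$
of the transformed point. The Gram matrix of $L_0/U$ is then $Y_2^{-1}$. Acting with
$\Gamma_{r-u}$, we may assume that $Z_2$ is Siegel reduced. Then $Y_2[q]\ge\sqrt3/2$
for all integral $q\ne0$, and Minkowski's theorem gives $\det Y_2\ge(2g)^{-g}$.

Expand $G_{U,S}$ as in \eqref{eq:FJ}, with indices $T$ on $L_U$. A singular $T$ with
$T|_U$ dense defines a forbidden lattice of rank less than $r$, so it does not occur. By
\eqref{eq:psi} and \eqref{eq:msize}, the sum to be estimated is at most
\begin{equation}\label{eq:pairs}
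K\|G\|\sum_{(U,T)}(1+D(T))^{A_0}e^{-k\psi(U,T)/2}.
\end{equation}
Here $T$ is an even positive definite form on $L_U$ with $T|_U$ dense, and $\psi(U,T)$ is
formed from the eigenvalues $\lambda_i$ of $t$ relative to $Q|_{L_U}$.

\paragraph{Counting the pairs.}
Let $R\ge0$. Write $H$ for a number of the form $Ke^{AR}$, again changing from one
occurrence to the next. Suppose that some pair has $\psi(U,T)\le R$. Then
$e^{-R-1}\le\lambda_i\le e^{R+1}$ for all $i$, so $t$ and $Q$ agree on $L_U$ up to a factor
$e^{R+1}$.

Since $T$ is integral, $(L_U,Q)$ has norm at least $1/H$. Since
$\det(t|_U)<1$, we have $\det(U,Q)\le H$. By \eqref{eq:reduced},
$\det(L_U,Q)\le H$, and hence $D(T)\le H$. By Lemma~\ref{lem:count}, $L_U$ contains $r$
independent vectors of $Q$-norm at most $H$, and its dual has norm at least $1/H$. This
dual is isometric to $\Lambda/L_U$, as one sees from the case $L_U=L_0$. Therefore
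$(\Lambda,Q)$ itself has norm at least $1/H$.

Lemma~\ref{lem:count} now leaves at most $H$ choices for $U$. For each $U$, the form $T$
is determined by its Gram matrix on the $r$ vectors just found, whose entries are integers
bounded by $H$. Thus
\[
\sum_{\psi(U,T)\le R}(1+D(T))^{A_0}\le Ke^{AR}.
\]
Summing over unit intervals of $\psi$, we find for every $\psi_0\ge0$ that the terms of
\eqref{eq:pairs} with $\psi\ge\psi_0$ contribute at most $Ke^{-k\psi_0/4}\|G\|$. The
choice $\psi_0=0$ proves the first assertion.

\paragraph{Sublattices that are not $1$-dense.}
If all $\lambda_i\ge c$, then $Q\le t/c$ on $U$ and on each of its quotients. For a
nonzero quotient this gives $\det(U/W,Q)\le D(U/W,T)<1$, so $(U,Q)$ is $1$-dense. Hence,
if $(U,Q)$ is not $1$-dense, some $\lambda_i$ is less than $c$, and
$\psi\ge c-1-\log c\ge4\eta$. The choice $\psi_0=4\eta$ proves the second assertion.
\end{proof}

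The series \eqref{eq:poincare} thus converges absolutely, with locally bounded partial
sums, so its sum is holomorphic. It is modular by \eqref{eq:equivariance}. Since
$|\mathcal PG|(Z)\le K\|G\|$ for all $Z$, it is a cusp form.

\begin{proposition}\label{prop:coefficients}
Let $T>0$ be even of size $r$.
\begin{enumerate}
\item If $T$ is admissible and $D(T)\le c^{-1/2}$, then
$|a_{\mathcal PG}(T)|\le Ke^{-\eta k}\|G\|\,\omega(T)$.
\item If $T$ is forbidden, then
$|a_{\mathcal PG}(T)-a_G(T)|\le Ke^{-\eta k}\|G\|\,\omega(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) put $U_0=L_0$. In case (2) choose $U_0\preceq L_0$ such that
$S_0=T|_{U_0}$ is dense. In both cases $(U_0,t)$ is $1$-dense. Indeed, a quotient $U_0/W$
of rank $j\ge1$ has determinant $c^jD(T)/D(T|_W)\le c^{1/2}$ in the first case, and
determinant less than $c^j$ in the second.

Write $\mathcal PG=P_1+P_2$, where $P_1$ consists of the terms with
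$\langle U,U_0\rangle=0$. Integral translations fix $U_0$, so they preserve both parts.
At $Z=X+it^{-1}$ the metric $Q_Z$ restricts to $t$ on $L_0$. By
Lemma~\ref{lem:orthogonal}, no $U$ occurring in $P_2$ is $1$-dense at such a point.
Proposition~\ref{prop:pointwise} and \eqref{eq:hecke} give
\[
|a_{P_2}(T)|\le Ke^{-\eta k}\|G\|\,\omega(T).
\]
It remains to compute $a_{P_1}(T)$.

In case (1), $P_1$ is a sum over $U\preceq L_0$. By \eqref{eq:FJ} and \eqref{eq:mobius},
$a_{P_1}(T)=a_G(T)\sum_{U\preceq L_0}m(T|_U)=0$.

In case (2), take the Fourier component of $P_1$ of index $S_0$ along $U_0$.
Proposition~\ref{prop:pointwise} allows us to do this term by term. For each $U$
occurring in $P_1$, the lattice $U'=U\vee U_0$ is isotropic. Group the terms according to
$U'$ and use \eqref{eq:equivariance}. The component is
\begin{equation}\label{eq:grouped}
\sum_{U'\supseteq U_0}\ \sum_{S'|_{U_0}=S_0}G_{U',S'}
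\sum_{U\vee U_0=U'}m(S'|_U).
\end{equation}
Only positive definite $S'$ occur, by \eqref{eq:hyp}. For fixed $U'$, the interchange of
the last two sums is justified by \eqref{eq:msize} and the absolute convergence of the
Fourier series of $G$.

Every sublattice of $(U',S')$ containing $U_0$ is forbidden. By \eqref{eq:mobius} and
Lemma~\ref{lem:cancel} with $\kappa=1$, the inner sum in \eqref{eq:grouped} is $0$ if
$U'\ne U_0$. It is $1$ if $U'=U_0$. Hence the component equals $G_{U_0,S_0}$, and
$a_{P_1}(T)=a_G(T)$.
\end{proof}

\subsection{Exact Interpolation}

\begin{theorem}\label{thm:interpolation}
Let $G$ satisfy \eqref{eq:hyp}. There is a cusp form $f$ of degree $r$ and weight $k$
such that, for even lattices $S$ of rank $r$,
\begin{enumerate}
\item $a_f(S)=a_G(S)$ if $S$ is forbidden;
\item $|a_f(S)|\le K\|G\|\,\omega(S)$ for all $S$;
\item $|a_f(S)|\le Ke^{-\eta k}\|G\|\,\omega(S)$ if $S$ is admissible and
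$D(S)\le c^{-1/2}$.
\end{enumerate}
If $G$ has real coefficients, then $f$ can be chosen with real coefficients.
\end{theorem}

\begin{proof}
Put $G_0=G$ and $G_{j+1}=G_j-\mathcal PG_j$. Subtracting a cusp form does not change the
coefficients of rank less than $r$. By Proposition~\ref{prop:coefficients}(2), every
$G_j$ satisfies \eqref{eq:hyp}, and
\[
\|G_{j+1}\|\le Ke^{-\eta k}\|G_j\|\le\tfrac12\|G_j\| .
\]
By Proposition~\ref{prop:pointwise}, the series $f=\sum_j\mathcal PG_j$ converges to a cusp
form with $|f|(Z)\le2K\|G\|$. Then (2) follows from \eqref{eq:hecke}, and (3) follows from
Proposition~\ref{prop:coefficients}(1). Since $G-f=\lim G_j$ and $\|G_j\|\to0$, we get
(1). Finally, replacing $f(Z)$ by $\frac12\bigl(f(Z)+\overline{f(-\overline Z)}\bigr)$ replaces
each coefficient by its real part.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We construct cusp forms $f_1,\ldots,f_g$ of weight $k$ with real coefficients, where
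$f_j$ has degree $j$. Put $\varphi(0)=1$, and put $\varphi(S)=a^*_{f_j}(S)/N(S)$ when $S$
has rank $j\ge1$.

\begin{proposition}\label{prop:induction}
The forms $f_j$ can be chosen so that, for every even lattice $S$ of rank $1\le j\le g$,
\begin{align}
|\varphi(S)|&\le K\,D(S)^{-(k-j-1)/2},\label{eq:I1}\\
|\varphi(S)|&\le Ke^{-\eta k}&&\text{if $S$ is admissible and }D(S)\le c^{-1/2},\label{eq:I2}\\
\sum_{W\preceq S}\varphi(W)&=0&&\text{if $S$ is forbidden}.\label{eq:I3}
\end{align}
\end{proposition}

\begin{proof}
Let $1\le r\le g$. Suppose that $f_1,\ldots,f_{r-1}$ have been chosen and satisfy these
conditions with a number $C\ge1$ in place of $K$. For $r=1$ take $C=1$. We construct $f_r$
so that the conditions hold with $KC$ in place of $K$, where the factor $K$ does not depend on
$r$. This suffices, because $K^g$ is again a number of the form $k^A$. Note that
\eqref{eq:I1} also holds for $S=0$, and that all the sums over sublattices below converge
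absolutely by \eqref{eq:count} and \eqref{eq:tail}.

\paragraph{The Eisenstein extension.}
In degree $r$, put $G=E+\sum_{j<r}[f_j]_r$. By Theorem~\ref{thm:BR},
\begin{equation}\label{eq:G}
\frac{a_G^*(S)}{N(S)}=\sum_{W\preceq S,\ \rk W<r}\varphi(W).
\end{equation}
By \eqref{eq:I3}, $a_G^*$ vanishes on the forbidden lattices of rank less than $r$, and
hence so does $a_G$.

\paragraph{Its forbidden coefficients of rank $r$.}
Let $S$ be forbidden of rank $r$, and choose a dense $U\preceq S$. We claim that
\begin{equation}\label{eq:transversal}
\frac{a_G^*(S)}{N(S)}=\sum_{W\ne S,\ W\vee U=S}\varphi(W).
\end{equation}
For $U=S$ this is \eqref{eq:G}. Otherwise, every proper $V\preceq S$ containing $U$ is
forbidden, so \eqref{eq:I3} applies to it. The claim is then Lemma~\ref{lem:cancel} with
$\kappa=0$, applied to the function equal to $\varphi(W)$ for $W\ne S$ and to $0$ for $W=S$.

For each $W$ in \eqref{eq:transversal}, Lemma~\ref{lem:dense}(1) gives $D(S/W)<1$, that is,
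$D(W)>D(S)$. By \eqref{eq:I1} and \eqref{eq:tail}, the sum is at most
$KC\,D(S)^{-k/2}(1+D(S))^{A_0}$ in absolute value, where $A_0$ is the exponent in
\eqref{eq:tail}. We have $D(S)\ge n^{-g}$, so $D(S)^{-(r+1)/2}\le K$.
Proposition~\ref{prop:eisenstein} therefore gives
\[
|a_G^*(S)|\le KC\beta^r\,\omega(S)(1+D(S))^{A_0}.
\]
The overlattices of $S$ in \eqref{eq:primitive} are forbidden and have determinant at most
$\det S$. By Lemma~\ref{lem:primitive}, $G$ satisfies \eqref{eq:hyp} with
$\|G\|\le KC\beta^r$.

\paragraph{The correction.}
Let $f$ be given by Theorem~\ref{thm:interpolation}, and put $f_r=-f$. The ordinary
coefficients of $G+f_r$ vanish on all forbidden lattices, hence so do the primitive ones.
By \eqref{eq:G}, this is \eqref{eq:I3} in rank $r$.

Parts (2) and (3) of Theorem~\ref{thm:interpolation}, with Lemma~\ref{lem:primitive} and
$\eta\le1/4$, give
\[
|a^*_{f_r}(S)|\le KC\beta^r\omega(S)
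\]
for all $S$ of rank $r$, with an extra factor $e^{-\eta k}$ if $S$ is admissible and
$D(S)\le c^{-1/2}$. Divide by $N(S)$ and use Proposition~\ref{prop:eisenstein}. This gives
\eqref{eq:I1}. It also gives \eqref{eq:I2}, because $D(S)\ge1$ for admissible $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In degree $g$, put $F=E+\sum_{j\le g}[f_j]_g$. Its constant term is $1$, and
\[
\frac{a_F^*(S)}{N(S)}=\sum_{W\preceq S}\varphi(W)
\]
by Theorem~\ref{thm:BR}. For forbidden $S$ this is zero by \eqref{eq:I3}.

Let $S$ be admissible. Then every $W\preceq S$ is admissible. By \eqref{eq:count} and
\eqref{eq:I2}, the nonzero $W$ with $D(W)\le c^{-1/2}$ contribute at most $Ke^{-\eta k}$.
By \eqref{eq:I1} and \eqref{eq:tail}, those with $D(W)>c^{-1/2}$ contribute at most
$Kc^{k/4}$. Since $K=e^{o(k)}$, the sum differs from $\varphi(0)=1$ by at most
$e^{-\gamma n}$, where $\gamma>0$ depends only on $\delta$.

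In particular $a_F^*\ge0$, and $a_F$ vanishes on all nonzero lattices of norm less than
$\delta n$. Thus $\mu_g(n)\ge\delta n$. Letting $\delta$ tend to $1/(4\pi)$ gives the lower
bound in \eqref{eq:window}. The upper bound is Siegel's bound for $\mu_1(n)$.
\end{proof}

\section{Consequences for Lattices}\label{sec:consequences}

\subsection{Linear Identities}

Let $\Theta_L$ be the theta series of degree $g$ of $L$. B\"ocherer \cite{Bo} proved that,
for $4\mid k$ and $k>2g$, every modular form of degree $g$ and weight $k$ is a linear
combination of theta series of even unimodular lattices of rank $2k$. The form of
Theorem~\ref{thm:main} can therefore be written as
\begin{equation}\label{eq:virtual}
F=\sum_Lw_L\Theta_L,\qquad w_L\in\R,\qquad\sum_Lw_L=1 .
\end{equation}
This gives the following statement, which covers in particular the identities obtained from
harmonic theta series by summing over the reference vectors.

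\begin{corollary}
Let $\delta$, $n$ and $g$ be as in Theorem~\ref{thm:main}. Take all the affine-linear
equations among the numbers of primitive embeddings of lattices of rank at most $g$ that hold
for every even unimodular lattice of rank $n$. This system has a nonnegative real solution
that vanishes on all nonzero lattices of norm less than $\delta n$.
\end{corollary}

\subsection{Arbitrary Lattice Packings}

Let $h$ be a real Schwartz function on $(\R^n)^g$ with $\widehat h\ge0$ and
$\widehat h(0)>0$. Suppose that $h(x_1,\ldots,x_g)\le0$ whenever the $x_i$ generate a
nonzero lattice of norm at least $\mu$. If $L\subset\R^n$ is any lattice of rank $n$ and norm
$\mu$, Poisson summation over $L^g$ gives $\widehat h(0)\le h(0)(\det L)^{g/2}$. Hence every
lattice packing of $\R^n$ has density at most
\[
\Delta(h)=\vol\bigl(B^n(\sqrt\mu/2)\bigr)
\Bigl(\frac{h(0)}{\widehat h(0)}\Bigr)^{1/g},
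\]
where $B^n(R)$ is a ball of radius $R$. For $g=1$ this is the Cohn--Elkies bound. For larger
$g$ it uses the group structure of $L$, as the programs of \cite{CJJ,LL} do for linear codes.

\begin{corollary}\label{cor:packing}
For $8\mid n$, uniformly in $g\le n^\alpha$ and in $h$,
\[
\Delta(h)\ge\Bigl(\frac e8\Bigr)^{n/2+o(n)}=2^{-(0.77865\ldots+o(1))n}.
\]
\end{corollary}

\begin{proof}
Fix $\delta<1/(4\pi)$. Rescaling $h$ and averaging it over the orthogonal group do not change
$\Delta(h)$. We may thus assume that $\mu=\delta n$, and that $h$ and $\widehat h$ depend only on the
Gram matrix $T$ of their arguments. Apply Poisson summation to each lattice in
\eqref{eq:virtual}. The coefficients $a_F(T)$ are nonnegative, and $h(T)\le0$ whenever
$T\ne0$ and $a_F(T)\ne0$. Therefore
\[
h(0)\ge\sum_Ta_F(T)h(T)=\sum_Ta_F(T)\widehat h(T)\ge\widehat h(0).
\]
It follows that $\Delta(h)\ge\vol\bigl(B^n(\sqrt{\delta n}/2)\bigr)=(\pi e\delta/2)^{n/2+o(n)}$.
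Now let $\delta$ tend to $1/(4\pi)$.
\end{proof}

\subsection{A True Statement That Nonnegativity Cannot Prove}

It is not known whether unimodular lattices of norm at least $n/13$ exist for large $n$. The
stronger condition of admissibility, however, can be refuted by Blichfeldt's classical
averaging argument. Note that $1/13<1/(4\pi)$.

\begin{proposition}
For large $n$, every lattice of rank $n$ and determinant $1$ has a sublattice $W$ of rank at
most $14$ with $\det W<(n/13)^{\rk W}$. Hence, for $\delta=1/13$ and $14\le g\le n^\alpha$,
the form $F$ of Theorem~\ref{thm:main} has nonnegative ordinary and primitive coefficients,
but is not a nonnegative combination of theta series of even unimodular lattices.
\end{proposition}

\begin{proof}
We may assume that the lattice has norm at least $n/13$. Choose $R$ with
$\vol(B^n(R))=3^{14}$, so that $R^2=(1+o(1))n/(2\pi e)<n/13$. By averaging, some ball of
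radius $R$ contains at least $3^{14}$ lattice points. Their mutual distances are at least
$R$, so an affine subspace of dimension $13$ contains at most $3^{13}$ of them. Hence $15$
of them are affinely independent. Let $W$ be generated by their differences. The regular
simplex has the largest volume among the simplices contained in a ball, so
\[
\det W\le\frac{15^{15}}{14^{14}}R^{28}<41R^{28}.
\]
As $41\,(13/(2\pi e))^{14}<0.91$, we get $\det W<(n/13)^{14}$ for large $n$. Thus every
theta series has a positive coefficient at some forbidden lattice of rank at most $14$,
while $F$ has none.
\end{proof}

\section{Conclusion}

In ranks divisible by $8$, we have located the bounds given by Siegel modular forms of degree up to
$n^\alpha$ between the slopes $1/(4\pi)$ and $1/12$. A proof that optimal unimodular lattices
are close to the Conway--Thompson bound must therefore use larger configurations, or information beyond
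linear identities and nonnegativity.

The result limits a method. It does not construct new lattices, and it does not decide the
dimensions left open in \cite{SYS}. It also says nothing about semidefinite inequalities or
integrality, and the congruences used in \cite{SYS} are of the latter kind. Two problems remain.
The first is to decide whether $\mu_g(n)/n$, for fixed $g$, has the same asymptotic value as
$\mu_1(n)/n$. Our proof stops at $1/(4\pi)$ because Lemma~\ref{lem:orthogonal} no longer
applies beyond that point. The second is to extend the construction to odd lattices and their
shadows.

\end{document}
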